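\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Q{\mathbb{Q}}
\newcommand\K{\mathbb{K}}
\newcommand\LL{\mathbb{L}}
\newcommand\PP{\mathbb{P}}
\newcommand\Cv{{\mathbb{C}_v}}
\newcommand\bark{{\bar{\mathbb{K}}}}
\newcommand\CC{\mathcal{C}}
\newcommand\XX{\mathcal{X}}
\newcommand\YY{\mathcal{Y}}
\newcommand\OO{\mathcal{O}}
\newcommand\MM{\mathcal{M}}
\newcommand\norm{\mathcal{N}}
\newcommand\gerM{\mathfrak{m}}
\newcommand\hp{\mathrm{h_p}}
\newcommand\hh{\mathrm{h}}
\newcommand\Bad{\mathrm{Bad}}
\newcommand\ord{\mathrm{ord}}
\newcommand\tilcc{{\widetilde{\mathcal{C}}}}
\newcommand\tilp{{\widetilde P}}
\newcommand\tilf{{\tilde f}}
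\newcommand\tilg{{\tilde g}}
\newcommand\tily{{\widetilde y}}
\newcommand\tilm{{\widetilde m}}
\newcommand\tiln{{\widetilde n}}
\newcommand\tilom{{\widetilde \Omega}}

\title{A Short Proof of the Quantitative Chevalley-Weil Theorem for Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bilu, Strambi and Surroca gave an explicit bound for the discriminants of the fibers of an unramified covering of curves over a number field. We prove a sharper bound by a short elementary argument, based on the uniqueness of lifting for $v$-adic discs.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A rational point lifted through an unramified covering acquires only a bounded amount of ramification. This principle, which underlies the method of descent, is due to Chevalley and Weil~\cite{CW32}.

\begin{theorem}[Chevalley-Weil]
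Given a finite \'etale morphism ${\widetilde V\to V}$ of normal projective varieties over a number field~$\K$, the points of~$\widetilde V$ lying over $V(\K)$ generate extensions of~$\K$ of bounded discriminant.
\end{theorem}

Effective applications require a value for the bound. For curves, such values were found by Bilu~\cite{Bi93} and, for non-singular plane models, by Draziotis and Poulakis \cite{DP09,DP10}, who use an effective Nullstellensatz. Bilu, Strambi and Surroca~\cite{BSS} obtained a bound which is explicit in every parameter and allows arbitrary plane models. Their proof rests on the quantitative Eisenstein theorem of~\cite{BB}. They estimate the coefficients of Puiseux expansions and the fields these generate, and compute the ramification indices on both curves outside thirteen exceptional sets of places.

In this note we give a much shorter proof, with two exceptional sets. Apart from the basic theory of curves and Puiseux's theorem, it quotes only two textbook inequalities, those of Gelfond and of Dedekind-Hensel.

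We keep the set-up of~\cite{BSS}. Let ${\phi:\tilcc\to\CC}$ be a covering of degree~$\nu$ of smooth, projective, absolutely irreducible curves, all defined over a number field~$\K$. Choose a non-constant ${x\in\K(\CC)}$, viewed also as a function on~$\tilcc$, and generators $y,\tily$ with
$$
\K(\CC)=\K(x,y),\qquad \K(\tilcc)=\K(x,\tily).
$$
Let ${f,\tilf\in\K[X,Y]}$ be irreducible polynomials with ${f(x,y)=\tilf(x,\tily)=0}$; the plane curves they define may be singular. Their degrees in~$X$ are denoted by $m,\tilm$, and their degrees in~$Y$ by $n$ and ${\tiln=n\nu}$. The projective height~$\hp$, the height $\hh(S)$ of a set of places and the normalized logarithmic discriminant~$\partial$ are recalled in Section~\ref{sprel}. Set
\begin{gather*}
\Omega=mn^2\bigl(\hp(f)+2m+2n\bigr),\qquad
\tilom=\tilm\tiln^2\bigl(\hp(\tilf)+2\tilm+2\tiln\bigr),\\
\Theta=2\tiln\bigl(\hp(\tilf)+\log(\tilm+1)+3\log(\tiln+1)\bigr).
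\end{gather*}

\begin{theorem}[projective case]
\label{tproj}
Suppose that~$\phi$ is unramified. If ${\tilp\in\tilcc(\bark)}$ and ${P=\phi(\tilp)}$, then
$$
\partial_{\K(\tilp)/\K(P)}\le 8\Omega+\min\{\Theta,\tilom\}.
$$
\end{theorem}

Let~$S$ be a finite set of places of~$\K$ containing the infinite ones. We call ${P\in\CC(\bark)}$ \textsl{$S$-integral} if $x(P)$ is finite and is integral at all places not lying over~$S$.

\begin{theorem}[affine case]
\label{taff}
Suppose that~$\phi$ ramifies at most over the poles of~$x$. If ${\tilp\in\tilcc(\bark)}$ and ${P=\phi(\tilp)}$ is $S$-integral, then
$$
\partial_{\K(\tilp)/\K(P)}\le 8\Omega+\min\{\Theta,\tilom\}+\hh(S).
$$
\end{theorem}

These statements contain Theorems~1.3 and~1.5 of~\cite{BSS}, where the bounds are, respectively,
$$
400(\Omega+\tilom)+2\Upsilon+6m\tiln^2\quad\text{and}\quad 300(\Omega+\tilom)+\Upsilon+3m\tiln^2+\hh(S),
$$
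with ${\Upsilon=2\tiln\bigl(\tilm\hp(f)+m\hp(\tilf)\bigr)}$.

The idea is as follows. Discard the places~$v$ at which two branch points of~$x$ may meet, and those at which the reduction of~$\tilf$ degenerates. At any other place, the Puiseux expansions of a suitable generator of $\K(\tilcc)$ have integral coefficients, fixed by the inertia group. They define a map ${t\mapsto\gamma(t)}$ from the open unit disc to~$\tilcc$ which passes through~$\tilp$, and inertia acts on its parameter by rotations ${t\mapsto\zeta t}$. A rotation which fixes~$P$ fixes the disc~$\phi\gamma$. Since~$\phi$ is unramified, it then fixes the lift~$\gamma$, and hence~$\tilp$.

Several of these ideas have a history. Studying ramification through Puiseux expansions at a nearby branch point is the approach of \cite{Bi93,BSS}. Our two kinds of exceptional places, and the comparison of arithmetic with geometric inertia, are familiar from the work of Beckmann~\cite{Be91} and Conrad~\cite{Co00} on specializations of coverings; see also~\cite{Le16}. Results of that kind usually come from Abhyankar's lemma and purity of the branch locus, neither of which is used here. Proposition~\ref{pint} is an easy relative of a theorem of Dwork and Robba \cite[Theorem~2.1]{DR79} and of Zannier's variant of it (see \cite[Section~3.2]{VZ25}). We prove it directly, using Dwork's idea of estimating a Taylor series at the generic point. Finally, Corvaja, Turchet and Zannier~\cite{CTZ22} prove the qualitative theorem by looking at the action of inertia on a fiber, and stress the analogy with topological lifting.

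\begin{remark}
In \cite[Theorem~1.6]{BSS} the two theorems are combined with an effective Riemann existence theorem, to get a bound in terms of the degree, the genus and the branch points alone. We do not reprove this application. The equations it uses describe the curves only over~$\bark$, and such a bound cannot hold for all twists of a covering. Indeed, let~$\CC$ be the curve ${y^2=x^3-x}$ over~$\Q$ and let ${\Q(\tilcc)=\Q(\CC)(\sqrt{px})}$, with~$p$ a prime. This covering is unramified, and its degree, its genus and the branch points of~$x$ do not depend on~$p$. Yet the fiber over $(1,0)$ generates $\Q(\sqrt p)$. Some dependence on~$\tilf$ is therefore necessary.
\end{remark}

\section{Preliminaries}
\label{sprel}

Put ${d=[\K:\Q]}$. For a place~$v$ of~$\K$, the absolute value $|\cdot|_v$ extends a standard absolute value of~$\Q$, and ${d_v=[\K_v:\Q_v]}$. We write $\norm v$ for the norm of the prime ideal attached to a finite~$v$, and put ${\norm v=1}$ for infinite~$v$.

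\paragraph{Heights}
For a polynomial~$F$ over~$\K$, let $|F|_v$ be the largest absolute value of a coefficient. At a finite place this is the \textsl{Gauss norm}; it is multiplicative, and so extends to an absolute value on rational functions. For ${F\ne0}$ and for a finite set of places~$S$, put
$$
\hp(F)=\frac1d\sum_v d_v\log|F|_v\ge0,\qquad \hh(S)=\frac1d\sum_{v\in S}\log\norm v .
$$
When~$\K$ is replaced by a finite extension and~$S$ by the set of places above it, $\hp(F)$ is unchanged and $\hh(S)$ does not increase. Gelfond's inequality \cite[Proposition~B.7.3]{HS00} gives, for non-zero polynomials in one variable,
\begin{equation}
\label{egel}
\hp(G)\le\hp(R)+\deg R\qquad\text{whenever $G$ divides $R$.}
\end{equation}

\paragraph{Logarithmic discriminant}
If ${\LL/\K}$ is a finite extension with relative discriminant~$\mathcal D$ and different~$\mathfrak d$, then
$$
\partial_{\LL/\K}=\frac{\log\norm_{\K/\Q}\mathcal D}{[\LL:\Q]}=\frac{\log\norm_{\LL/\Q}\mathfrak d}{[\LL:\Q]}.
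$$

\paragraph{Local notation}
For a finite place~$v$, let~$\Cv$ be the completion of~$\bark_v$, with valuation ring~$\OO$ and maximal ideal~$\gerM$. Thus~$\gerM$ is the open unit disc. The inertia group ${I\subset\mathrm{Gal}(\bark_v/\K_v)}$ acts on~$\Cv$ by isometries, and acts trivially on $\OO/\gerM$. The place~$v$ is unramified in~$\LL$ if and only if~$I$ fixes pointwise the image of every $\K$-embedding ${\LL\to\Cv}$.

\section{Auxiliary Material}

This section contains all the estimates that we need.

\subsection{Resultants and Bad Places}
\label{ssbad}

Let ${F\in\K[X,Y]}$ have degree~$a$ in~$X$ and degree ${b\ge1}$ in~$Y$, and be separable as a polynomial in~$Y$. The $Y$-resultant ${R_F\in\K[X]}$ of~$F$ and~$F'_Y$ is a non-zero Sylvester determinant of size ${2b-1}$. Hence ${\deg R_F\le a(2b-1)}$, and at every finite place
$$
|R_F|_v\le|F|_v^{2b-1}.
$$
Call a finite place~$v$ \textsl{good} for~$F$ if equality holds, and let $\Bad(F)$ be the finite set of the other finite places. This set does not change when~$F$ is multiplied by a constant, or replaced by $X^aF(X^{-1},Y)$.

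Up to sign, $R_F$ is the product of the leading coefficient and the discriminant of~$F$, both taken with respect to~$Y$. So if ${|F|_v=1}$, then~$v$ is good exactly when both have Gauss norm~$1$. In particular, for a polynomial in one variable (the case ${a=0}$), the roots at a good place lie in~$\OO$ and are distinct modulo~$\gerM$.

\begin{lemma}
\label{lbad}
We have
${\hh\bigl(\Bad(F)\bigr)+\hp(R_F)\le(2b-1)\bigl(\hp(F)+\log(a+1)+2\log(b+1)\bigr)}$.
\end{lemma}

\begin{proof}
At a finite place, ${|R_F|_v/|F|_v^{2b-1}}$ belongs to the value group of~$\K$. Therefore
$$
d_v\log|R_F|_v\le(2b-1)d_v\log|F|_v,
$$
and for bad~$v$ the two sides differ by at least $\log\norm v$. At an infinite place, use the $\ell^1$-norm of polynomials, which is submultiplicative. In each row of the Sylvester matrix the norms of the entries add up to at most $c|F|_v$, where ${c=(a+1)(b+1)^2}$. Hence ${|R_F|_v\le(c|F|_v)^{2b-1}}$. Now sum over all places.
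\end{proof}

From now on,~$G$ denotes the monic separable polynomial with the same roots as~$R_f$. If ${G=1}$, we put ${\Bad(G)=\varnothing}$.

\begin{corollary}
\label{cbad}
We have ${\hh\bigl(\Bad(G)\bigr)\le8\Omega}$.
\end{corollary}

\begin{proof}
Put ${H=\hp(f)+2m+2n}$ and ${r=\deg G}$. We may suppose ${r\ge1}$, so that ${m\ge1}$. Lemma~\ref{lbad} for~$f$, together with~\eqref{egel}, gives
$$
\hp(G)\le(2n-1)\bigl(\hp(f)+m+2n\bigr)+m(2n-1)=(2n-1)H.
$$
Also ${r+1\le2mn}$, whence ${2\log(r+1)\le2m+2n\le H}$. Lemma~\ref{lbad} for~$G$, with ${a=0}$ and ${b=r}$, now bounds $\hh\bigl(\Bad(G)\bigr)$ by ${4mn\cdot2nH=8\Omega}$.
\end{proof}

\subsection{Discriminants}

\begin{lemma}
\label{ldisc}
If ${[\LL:\K]\le\nu}$ and all finite places of~$\K$ outside a finite set~$T$ are unramified in~$\LL$, then ${\partial_{\LL/\K}\le\hh(T)+\log\nu!}$.
\end{lemma}

\begin{proof}
At a prime~$w$ of~$\LL$ with ramification index~$e$ over~$\K$, the Dedekind-Hensel inequality \cite[Theorem~III.2.6]{Ne99} states that ${\ord_w\mathfrak d\le e-1+\ord_w(e)}$. Since~$e$ divides $\nu!$, the different divides the product of~$\nu!$ and the prime ideals of~$\K$ belonging to~$T$. Take norms.
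\end{proof}

\section{Power Series}

In this section and the next,~$v$ is a fixed finite place, and we write $|\cdot|$ for $|\cdot|_v$.

\begin{proposition}
\label{pint}
Let ${g(t,Z)\in\OO[t,Z]}$ be monic of degree~$N$ in~$Z$, with $Z$-discriminant of Gauss norm~$1$. Suppose that for every ${\tau\in\gerM}$ it splits into linear factors over ${\Cv[[t-\tau]]}$. Then its roots ${z_1,\ldots,z_N\in\Cv[[t]]}$ belong to $\OO[[t]]$. If~$I$ fixes the coefficients of~$g$, it also fixes those of every~$z_i$.
\end{proposition}

\begin{proof}
The field ${E=\Cv(t,z_1,\ldots,z_N)}$ is a Galois extension of $\Cv(t)$, and $d/dt$ extends uniquely to it. Put
$$
z_{ij}=\frac1{j!}\frac{d^jz_i}{dt^j}\in E,
$$
so that $z_{ij}(0)$ is the coefficient of~$t^j$ in~$z_i$.

Extend the Gauss norm of $\Cv(t)$ in any way to an absolute value $\|\cdot\|$ on~$E$. We first show that ${\|z_{ij}\|\le1}$. For ${j=0}$ this holds because~$g$ is monic. The elements $g'_Z(t,z_i)$ then have absolute value at most~$1$. Their product is the discriminant up to sign, so ${\|g'_Z(t,z_i)\|=1}$. By Taylor's formula,
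$$
g\bigl(t+s,\ z_{i0}+z_{i1}s+z_{i2}s^2+\cdots\bigr)=0\quad\text{in }E[[s]].
$$
For ${j\ge1}$, the coefficient of~$s^j$ in this identity shows that
$$
g'_Z(t,z_i)\,z_{ij}\in\OO[t,z_{i0},\ldots,z_{i,j-1}],
$$
and the estimate follows by induction.

Now fix~$j$, and let~$c$ be an elementary symmetric function of ${z_{1j},\ldots,z_{Nj}}$. Then ${\|c\|\le1}$. The automorphisms of $E/\Cv(t)$ commute with $d/dt$, so ${c\in\Cv(t)}$. For ${\tau\in\gerM}$, the hypothesis provides a $\Cv(t)$-embedding ${E\to\Cv((t-\tau))}$. It also commutes with $d/dt$, and it sends the~$z_i$, and hence the~$z_{ij}$, into ${\Cv[[t-\tau]]}$. Thus~$c$ has no pole in~$\gerM$, and we can write
$$
c=\frac{A(t)}{\prod_k(1-t/\beta_k)},\qquad A\in\Cv[t],\quad|\beta_k|\ge1.
$$
The denominator has Gauss norm~$1$, so ${|c(0)|=|A(0)|\le\|A\|=\|c\|\le1}$. Consequently ${z_{1j}(0),\ldots,z_{Nj}(0)}$ are the roots of a monic polynomial over~$\OO$, and so lie in~$\OO$.

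Finally, if~$I$ fixes~$g$, then it permutes the~$z_i$ without changing their reductions in $(\OO/\gerM)[[t]]$. These reductions are distinct, because the discriminant has non-zero reduction. Hence~$I$ fixes each~$z_i$.
\end{proof}

\section{Discs and Ramification}

The whole of the local argument is contained in the following statement.

\begin{proposition}
\label{pram}
Let ${P\in\CC(\K)}$, with ${\xi=x(P)\in\OO}$, and put ${B=\xi+\gerM}$. Assume that
\begin{itemize}
\item $v$ is good for~$\tilf$;
\item $B$ contains at most one branch point of ${x:\CC\to\PP^1}$;
\item $\phi$ is unramified over all points of $\CC(\Cv)$ at which the value of~$x$ lies in~$B$.
\end{itemize}
Then~$I$ fixes every point ${\tilp\in\tilcc(\Cv)}$ above~$P$.
\end{proposition}

\subsection{Discs}

Let ${\MM\subset\Cv((t))}$ be the field of fractions of $\OO[[t]]$; it contains~$\Cv$. A \textsl{disc} in a smooth projective curve~$\XX$ over~$\K$ is a point ${\gamma\in\XX(\MM)}$, that is, a point with homogeneous coordinates in $\OO[[t]]$.

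For ${\tau\in\gerM}$, re-expansion in powers of ${t-\tau}$ is an isomorphism ${\OO[[t]]\to\OO[[t-\tau]]}$. Re-expanding the coordinates of~$\gamma$ and removing their common power of ${t-\tau}$, we get a point of~$\XX$ over ${\Cv[[t-\tau]]}$, which determines~$\gamma$. Setting ${t=\tau}$ gives the \textsl{value} ${\gamma(\tau)\in\XX(\Cv)}$.

Taking values commutes with $\K$-morphisms of curves. If~$\zeta$ is a root of unity, the disc $\gamma(\zeta t)$ has value $\gamma(\zeta\tau)$ at~$\tau$. If~$\gamma$ is fixed by ${\sigma\in I}$, acting on coefficients, then ${\sigma\bigl(\gamma(\tau)\bigr)=\gamma(\sigma\tau)}$.

\begin{lemma}[uniqueness of lifting]
\label{llift}
Let ${\psi:\XX\to\YY}$ be a covering of curves, and let $\gamma,\gamma'$ be discs in~$\XX$ with ${\psi\gamma=\psi\gamma'}$. If for some ${\tau\in\gerM}$ we have ${\gamma(\tau)=\gamma'(\tau)=Q}$, and~$\psi$ is unramified at~$Q$, then ${\gamma=\gamma'}$.
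\end{lemma}

\begin{proof}
A point over ${\Cv[[t-\tau]]}$ with value~$Q$ is determined by the series which it assigns to a local parameter at~$Q$. As~$\psi$ is unramified at~$Q$, this parameter can be taken to be the pull-back of a local parameter at $\psi(Q)$.
\end{proof}

\subsection{Proof of Proposition~\ref{pram}}

Let~$\alpha$ be the branch point in~$B$ if there is one, and let ${\alpha=\xi}$ otherwise. The group~$I$ preserves both~$B$ and the set of branch points, so it fixes~$\alpha$. On both~$\CC$ and~$\tilcc$, the function~$x$ is unramified over ${B\smallsetminus\{\alpha\}}$. Put ${e=\tiln!}$.

\paragraph{Construction of the discs}
Scale~$\tilf$ so that ${|\tilf|=1}$, and let $\tilf_0(X)$ be its leading coefficient in~$Y$. The function ${z=\tilf_0(x)\tily}$ generates $\K(\tilcc)$ over $\K(x)$, with minimal polynomial $\tilg(x,Z)$, where
$$
\tilg(X,Z)=\tilf_0(X)^{\tiln-1}\tilf\bigl(X,Z/\tilf_0(X)\bigr)\in\OO[X,Z]
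$$
is monic in~$Z$. The discriminant of~$\tilg$ is that of~$\tilf$ times a power of~$\tilf_0$. Since~$v$ is good, it has non-zero reduction. The same is then true for the discriminant of
$$
g(t,Z)=\tilg(\alpha+t^e,Z).
$$
The function~$z$ has no poles over finite values of~$x$. Its Puiseux expansions over~$\alpha$ are therefore power series in ${t=(x-\alpha)^{1/e}}$. Over a point ${a=\alpha+\tau^e}$, with ${0\ne\tau\in\gerM}$, there is no ramification, so the expansions are power series in ${x-a=t^e-\tau^e}$, and hence in ${t-\tau}$.

Thus Proposition~\ref{pint} applies: $g$ has $\tiln$ distinct roots ${z_i\in\OO[[t]]}$, all fixed by~$I$. The $\K$-embeddings ${\K(\tilcc)\to\MM}$ given by ${x\mapsto\alpha+t^e}$, ${z\mapsto z_i}$ define $\tiln$ distinct discs~$\gamma_i$ in~$\tilcc$. They are fixed by~$I$ and satisfy ${x\gamma_i=\alpha+t^e}$.

\paragraph{The action of inertia}
Choose ${\tau\in\gerM}$ with ${\xi=\alpha+\tau^e}$, and let ${\sigma\in I}$. If ${\tau=0}$, then some~$z_i$ is a Puiseux expansion of~$z$ at~$\tilp$. Hence ${\tilp=\gamma_i(0)}$, and this point is fixed by~$\sigma$.

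Suppose now that ${\tau\ne0}$, so that~$x$ is unramified over~$\xi$ on both curves. By Lemma~\ref{llift} for ${x:\tilcc\to\PP^1}$, the $\tiln$ points $\gamma_i(\tau)$ are distinct. They therefore make up the whole fiber over~$\xi$, and ${\tilp=\gamma(\tau)}$, where~$\gamma$ is one of the~$\gamma_i$.

Since~$\sigma$ fixes ${\tau^e=\xi-\alpha}$, we have ${\sigma\tau=\zeta\tau}$ with ${\zeta^e=1}$. The rotated disc ${\gamma'(t)=\gamma(\zeta t)}$ satisfies
$$
x\gamma'=x\gamma,\qquad \gamma'(\tau)=\sigma\tilp,\qquad \gamma'(0)=\gamma(0).
$$
As ${\sigma P=P}$, the discs~$\phi\gamma$ and~$\phi\gamma'$ both have value~$P$ at~$\tau$. Lemma~\ref{llift} for ${x:\CC\to\PP^1}$, at~$\tau$, gives ${\phi\gamma=\phi\gamma'}$. Then Lemma~\ref{llift} for~$\phi$, at~$0$, gives ${\gamma=\gamma'}$. Evaluating at~$\tau$, we obtain ${\tilp=\sigma\tilp}$. \qed

\section{The Chevalley-Weil Theorem}

Put ${T=\Bad(G)\cup\Bad(\tilf)}$.

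\begin{theorem}
\label{tmain}
Let~$\phi$ ramify at most over the poles of~$x$, let ${P\in\CC(\K)}$, and let ${\tilp\in\tilcc(\bark)}$ lie above~$P$. Let ${v\notin T}$ be a finite place. If ${|x(P)|_v\le1}$, or if~$\phi$ is unramified everywhere, then~$v$ is unramified in $\K(\tilp)$.
\end{theorem}

\begin{proof}
If ${R_f(a)\ne0}$, then $f(a,Y)$ has~$n$ distinct roots, and~$a$ is not a branch point of ${x:\CC\to\PP^1}$. So the finite branch points are among the roots of~$G$. Since ${v\notin\Bad(G)}$, they lie in~$\OO$ and are distinct modulo~$\gerM$.

If ${|x(P)|_v\le1}$, the hypotheses of Proposition~\ref{pram} are therefore satisfied. Otherwise~$\phi$ is unramified everywhere, and we apply the proposition with~$x^{-1}$ and $X^{\tilm}\tilf(X^{-1},Y)$ in place of~$x$ and~$\tilf$. This is allowed, because then ${B=\gerM}$, and the only possible branch point of~$x^{-1}$ in~$\gerM$ is~$0$. In both cases~$I$ fixes every point above~$P$, and in particular every conjugate of~$\tilp$ over~$\K$.
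\end{proof}

\begin{remark}
This also contains \cite[Theorem~7.1]{BSS}. Indeed, goodness of a place is unaffected by extending~$\K$ to $\K(P)$, and in the notation of that paper ${\Bad(G)\subset T_2\cup T_3\cup T_4}$ and ${\Bad(\tilf)\subset\widetilde T_2\cup\widetilde T_3}$.
\end{remark}

\paragraph{Proof of Theorems~\ref{tproj} and~\ref{taff}}
For ${\nu=1}$ the left-hand sides vanish, so let ${\nu\ge2}$. Then ${\tiln\ge2}$, and ${\tilm\ge1}$ because~$\tilf$ is absolutely irreducible. It follows that ${2\tiln\le\tilm\tiln^2}$ and ${\log(\tilm+1)+3\log(\tiln+1)\le2\tilm+2\tiln}$. Hence ${\min\{\Theta,\tilom\}=\Theta}$.

In the projective case put ${S=\varnothing}$. Replacing~$\K$ by $\K(P)$ does not increase the right-hand sides, so we may assume that ${P\in\CC(\K)}$. Then ${[\K(\tilp):\K]\le\nu}$, and by Theorem~\ref{tmain} every finite place outside ${T\cup S}$ is unramified in $\K(\tilp)$. Lemma~\ref{ldisc} gives
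$$
\partial_{\K(\tilp)/\K}\le\hh\bigl(\Bad(G)\bigr)+\Bigl(\hh\bigl(\Bad(\tilf)\bigr)+\log\nu!\Bigr)+\hh(S).
$$
The first term is at most $8\Omega$ by Corollary~\ref{cbad}. The second is at most~$\Theta$, by Lemma~\ref{lbad} for~$\tilf$ and the inequality ${\log\nu!\le\tiln\log\tiln}$. Both theorems follow. \qed

\end{document}
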